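\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\es}{\mathrm{es}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
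\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}

\title{Moduli schemes of sheaves of length 2 with semistable subquotients: existence and maximality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a polarised projective scheme over an algebraically closed field and let $\tau$ be a Harder-Narasimhan type of length 2. In characteristic zero, Qiao constructed a quasi-projective moduli scheme for the non-split sheaves of type $\tau$ with stable subquotients, after fixing one integer $\delta$. We keep a single integer invariant and remove the three hypotheses: the characteristic is arbitrary, the filtration may split, and the subquotients may be strictly semistable. In their place we impose an explicit numerical condition, \emph{extension-stability}, which holds automatically when the subquotients are stable. The unipotent stabilisers need not have constant dimension.

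We also prove converses. For simple bundles on a curve whose maximal destabilising subbundle has rank one, our moduli space is exactly the largest open subscheme of the algebraic space of all simple bundles of type $\tau$. Finally, length 2 is optimal: in every greater length, fixing the dimension of the endomorphism algebra need not give a moduli scheme, even if all subquotients are line bundles.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\Bbbk$ is an algebraically closed field of any characteristic and $\mathrm{Sch}/\Bbbk$ is the category of $\Bbbk$-schemes of finite type. Points are closed points. Fix a projective scheme $B$ with an ample line bundle $\mathcal L$, and a Harder-Narasimhan type $\tau=(P_1,P_2)$ of pure sheaves on $B$. A sheaf of type $\tau$ is thus an extension
\begin{equation}\label{eq:ext}
0\to\E_1\to\E\to\E_2\to0
\end{equation}
in which $\E_i$ is semistable with Hilbert polynomial $P_i$, and the reduced Hilbert polynomials satisfy $p_1>p_2$.

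Jackson \cite{Jac} constructed moduli varieties of such sheaves with $\dim\Hom(\E_2,\E_1)=\delta$, using the non-reductive GIT of \cite{BDHK}. He assumed that $\operatorname{char}\Bbbk=0$, that $\E_1$ and $\E_2$ are stable, and that \eqref{eq:ext} does not split. Under the same assumptions Qiao \cite{Qiao} defined a moduli functor $\mathbf M'_{\tau,\delta}$ and proved that its \'etale sheafification is a quasi-projective scheme $M_{\tau,\delta}$. For curves see also \cite{BMN,BR}.

The theory has been extended to longer filtrations by Hoskins and Jackson \cite{HJ}, to arbitrary characteristic by Modin \cite{Mod}, and to relative and stack-theoretic settings by Hamilton, Hoskins and Jackson \cite{HHJ} and by Cooper and Modin \cite{CM}. The existence theorems of \cite{HHJ,CM} allow semistable subquotients. They need a flat family of unipotent stabilisers, and they take as input a good quotient of the corresponding locus of graded objects. In length 2 the unipotent stabiliser is $\Hom(\E_2,\E_1)$. Its dimension can jump when the $\E_i$ degenerate to their Jordan-H\"older graded sheaves $\gr\E_i$, and then Simpson's moduli spaces do not supply this input.

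We give a construction which needs neither assumption. For any sheaf of type $\tau$ put
\begin{equation}\label{eq:delta}
\begin{split}
\delta(\E)&:=\dim\{\varphi\in\Hom(\E,\E_1):\varphi|_{\E_1}\text{ is a scalar}\}\\
&\phantom{:}=\dim\Hom(\E_2,\E_1)+\begin{cases}1&\text{if \eqref{eq:ext} splits,}\\0&\text{otherwise.}\end{cases}
\end{split}
\end{equation}
If the subquotients are stable, then $\delta(\E)=\dim\End(\E)-1$. Definition \ref{def:stable} introduces \emph{extension-stability}, a condition without parameters which every sheaf with stable subquotients satisfies. When $\E_1$ is stable it says that
\begin{equation}\label{eq:slope}
\frac{\delta(\E')-1}{r(\E'/\E_1)}<\frac{\delta(\E)-1}{r(\E/\E_1)}
\end{equation}
for all $\E_1\subsetneq\E'\subsetneq\E$ such that $\E'/\E_1$ has reduced Hilbert polynomial $p_2$. Here $r$ denotes multiplicity. Let $\mathbf M^\es_{\tau,\delta}$ be the functor of isomorphism classes of families of extension-stable sheaves with invariant $\delta$.

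\begin{theoremA}
For every $\tau$ of length 2 and every $\delta\in\mathbb N$, the \'etale sheafification of $\mathbf M^\es_{\tau,\delta}$ is represented by a quasi-projective scheme $M^\es_{\tau,\delta}$.

In particular, all sheaves of type $\tau$ with stable subquotients and $\dim\End(\E)=\delta+1$, split or not, have one quasi-projective coarse moduli space. It is open in $M^\es_{\tau,\delta}$ and contains $M_{\tau,\delta}$ as a closed subscheme.
\end{theoremA}

The split and non-split sheaves need not lie in different components. In Example \ref{ex:blowup} the new space is a blow-up and $M_{\tau,\delta}$ is its exceptional divisor.

The dimension of $\End(\E)$ is locally constant on any coarse moduli scheme (Remark \ref{rem:delta}). The strongest statement one could hope for is therefore that fixing it is enough, with no stability condition and in any length. The next two theorems show that this fails in both respects, and that in the cases listed our stability condition is the exact one.

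Call $\E$ a \emph{Schur sheaf} if each of its endomorphisms induces scalars on $\E_1$ and $\E_2$. Schur sheaves with invariant $\delta$ form an algebraic space $S_{\tau,\delta}$ over the product $M=M_1\times M_2$ of Simpson's moduli spaces, and $M^\es_{\tau,\delta}$ is open in it. The space $S_{\tau,0}$ classifies all simple sheaves of type $\tau$. A point of an algebraic space is \emph{scheme-like} if it has an affine open neighbourhood.

\begin{theoremB}\leavevmode
\begin{itemize}
\item[(1)] Let $B$ be a smooth connected curve of genus $g\geq2$. The largest open subscheme of $S_{\tau,0}$ is quasi-projective. If $\rk\E_1=1$, it equals $M^\es_{\tau,0}$. For arbitrary ranks, the two agree over the open subset of $M$ where $\Hom(\gr\E_2,\gr\E_1)=0$.
\item[(2)] Let $B$ and $\delta$ be arbitrary and let $\operatorname{char}\Bbbk=0$. Let $\E$ be a Schur sheaf which has polystable subquotients or is regular in the sense of Definition \ref{def:regular}. Then $\E$ becomes scheme-like after an \'etale base change on $M$ if and only if it is $\theta$-stable for some twist $\theta$ of extension-stability.
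\end{itemize}
\end{theoremB}

\begin{theoremC}
On every smooth connected projective curve of genus $g\geq4$ and for every $\ell\geq3$, there are a type $\tau$ of length $\ell$ with subquotients of rank one and an integer $\delta$, such that the bundles of type $\tau$ with $\dim\End(\E)=\delta+1$ have no coarse moduli scheme, separated or not.
\end{theoremC}

We do not determine the scheme-like locus of $S_{\tau,\delta}$ in general, and we do not claim that $\theta$-stability is necessary outside the cases of Theorem B.

In Section 2 we define the moduli functors and the stability condition, and recall what we need from reductive GIT. In Section 3 we take the quotient by the graded additive group directly. An extension class, up to scalar, is recorded by the span of a cocycle and all coboundaries. The dimension of this span depends only on $\delta$, even where that of $\Hom(\E_2,\E_1)$ jumps. The quotient is therefore a subscheme of a Grassmann bundle, on which we compute the Hilbert-Mumford weights. Section 4 proves Theorem A, and Section 5 proves Theorems B and C.

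The Grassmannian is modelled on the construction of the varieties $G^r_d$ in \cite[Chapter IV]{ACGH}. Inequality \eqref{eq:slope} is a relative of stability for coherent systems \cite{LP}, and the twists $\theta$ are those of King \cite{King}. Deducing stability from the divisor complementary to an affine open set is Mumford's idea \cite[Chapter 1, \S4]{MFK}. The analogue of Theorem B for semistable bundles is studied in \cite{WZ,FWZ}.

\section{The moduli problem and the GIT problem}

Let $\mathcal A_i$ be the abelian category consisting of $0$ and the semistable sheaves with reduced Hilbert polynomial $p_i$. It has finite length, and its simple objects are the stable sheaves. Let $r_i$ be the multiplicity determined by $P_i$. The symbol ${}^\sharp$ denotes \'etale sheafification.

\subsection{The moduli problem}

A \emph{family of type $\tau$} over $T\in\mathrm{Sch}/\Bbbk$ is a sheaf $\E$ on $B_T=B\times T$ admitting a sequence \eqref{eq:ext} in which $\E_i$ is a flat family of semistable sheaves with Hilbert polynomial $P_i$. There are no non-zero maps from $\mathcal A_1$ to $\mathcal A_2$, and hence none between flat families of such sheaves. So the sequence is unique and every homomorphism of families respects it.

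Let $\mathcal H(\E)$ be the sheaf on $T$ of homomorphisms $\E\to\E_1$ whose restriction to $\E_1$ is multiplication by a function on $T$. The following is patterned on the definition of families in \cite{Qiao}.

\begin{definition}
A family $\E$ of type $\tau$ over $T$ has \emph{type $(\tau,\delta)$} if $\mathcal H(\E|_{B_{T'}})$ is locally free of rank $\delta$ for every closed subscheme $T'\subseteq T$. We write $\mathbf F_{\tau,\delta}(T)$ for the set of isomorphism classes of such families.
\end{definition}

Lemma \ref{lem:rank} will show that this condition is preserved by all base changes. For a Schur sheaf we have $\End(\E)=\Bbbk\oplus\mathcal H(\E)$.

An \emph{admissible filtration} $F$ of a sheaf $\E$ of type $\tau$ is a pair of finite decreasing filtrations $(F^a\E_i)_{a\in\mathbb Z}$ in $\mathcal A_i$, for $i=1,2$, which are not both concentrated in degree $0$ and which satisfy
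\begin{equation}\label{eq:normal}
\sum_a a\,r(\gr_F^a\E_i)=0\qquad(i=1,2).
\end{equation}
Let $\E^{(a)}\subseteq\E$ be the preimage of $F^a\E_2$. For $n\in\mathbb Z$, let $h_n$ be the dimension of the space of systems
\begin{equation}\label{eq:systems}
\big(\varphi_a:\E^{(a)}\to\E_1/F^{a+n}\E_1\big)_{a\in\mathbb Z}
\end{equation}
such that:
\begin{itemize}
\item $\varphi_a$ and $\varphi_{a+1}$ induce the same map $\E^{(a+1)}\to\E_1/F^{a+n}\E_1$ for every $a$;
\item for some $c\in\Bbbk$, every $\varphi_a|_{\E_1}$ is $c$ times the projection.
\end{itemize}
The system determines $c$. We have $h_n=1$ for $n\ll0$ and $h_n=\delta(\E)$ for $n\gg0$. Put
\begin{equation}
\mu(\E,F):=\sum_{n\in\mathbb Z}n\,(h_{n+1}-h_n).
\end{equation}
A \emph{twist} is a $\mathbb Q$-valued function $\theta$ on the isomorphism classes of stable sheaves in $\mathcal A_1$ and $\mathcal A_2$. We extend it additively over Jordan-H\"older factors and put $\theta(F):=\sum_{i,a}a\,\theta(\gr^a_F\E_i)$.

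\begin{definition}\label{def:stable}
The sheaf $\E$ is \emph{$\theta$-stable} if $\mu(\E,F)+\theta(F)>0$ for every admissible filtration $F$. It is \emph{extension-stable} if this holds with $\theta=0$. The functors $\mathbf M^\es_{\tau,\delta}$ and $\mathbf S_{\tau,\delta}$ are the subfunctors of $\mathbf F_{\tau,\delta}$ given by families whose fibres are extension-stable and Schur respectively.
\end{definition}

\begin{lemma}\label{lem:onesided}
If $\E_1$ is stable, then extension-stability is equivalent to \eqref{eq:slope}. If $\E_1$ and $\E_2$ are both stable, then $\E$ is $\theta$-stable for every $\theta$.
\end{lemma}
\begin{proof}
By \eqref{eq:normal}, the filtration of a stable $\E_i$ is concentrated in degree $0$. This gives the second claim. If $\E_1$ is stable, a system \eqref{eq:systems} amounts to its member $\varphi_{1-n}$, so $h_n=\delta(\E^{(1-n)})$. Put
\[
\psi(\E')=\delta(\E')-1-(\delta(\E)-1)\,r(\E'/\E_1)/r_2 ,
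\]
which vanishes for $\E'=\E_1$ and for $\E'=\E$. By \eqref{eq:normal} and summation by parts,
\[
\mu(\E,F)=-\sum_aa\big(\psi(\E^{(a)})-\psi(\E^{(a+1)})\big)=-\sum_a\psi(\E^{(a)}).
\]
Thus \eqref{eq:slope} is sufficient, and two-step filtrations show that it is necessary.
\end{proof}

\begin{example}
Let $B$ be a smooth curve of genus $g\geq4$. Choose line bundles $L,L'$ of degree $1-g$ with $h^0(L^{-1})=1$ and $h^0(L'^{-1})=\delta\geq2$. A non-zero map $\varphi:L\to\OO_B$ induces a surjection from $\Ext^1(L',L)$ onto $\Ext^1(L',\OO_B)\neq0$. So there is an extension $\E_2$ of $L'$ by $L$ to which $\varphi$ does not extend. Let $\E$ be an extension of $\E_2$ by $\E_1=\OO_B$ which does not split over $L$. Then $\delta(\E)=\delta$, and the only $\E'$ in \eqref{eq:slope} has $\delta(\E')=1$. Hence $\E$ is extension-stable, although
\[
\dim\Hom(\gr\E_2,\gr\E_1)=\delta+1>\dim\Hom(\E_2,\E_1).
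\]
\end{example}

\subsection{Simpson's moduli spaces and relative GIT}\label{sec:git}

We recall the following from \cite{Sim} and \cite[Chapter 4]{HL}, and from \cite{Lan} in positive characteristic. The sheaves in $\mathcal A_i$ of multiplicity at most $r_i$ form a bounded family. Take $m\gg0$ and $V_i=\Bbbk^{P_i(m)}$. Let $R_i$ be the open subscheme of the Quot scheme of quotients $V_i\otimes\mathcal L^{-m}\to\E_i$ where $\E_i$ is semistable with Hilbert polynomial $P_i$ and $V_i\cong H^0(\E_i(m))$. There is a good quotient $R_i\to M_i$ by $\mathrm{SL}(V_i)$ with $M_i$ projective. Each fibre contains one closed orbit, that of $\gr\E_i$. Put $R=R_1\times R_2$ and
\[
G=\mathrm{GL}(V_1)\times\mathrm{GL}(V_2),\quad K=\mathrm{SL}(V_1)\times\mathrm{SL}(V_2),\quad \bar G=\mathrm{PGL}(V_1)\times\mathrm{PGL}(V_2).
\]
The universal quotients are $G$-equivariant, and the stabiliser of $z\in R$ is $\Aut(\E_1)\times\Aut(\E_2)$.

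A one-parameter subgroup $\lambda$ of $G$ gives weight spaces $V_i^a$. Let $F^a\E_i$ be the subsheaf generated by $\bigoplus_{b\geq a}V_i^b$. The path $\lambda(t)z$ extends to $t=0$ in the product of the Quot schemes. The resulting families on $\mathbb A^1$ are the Rees modules of $F$, and $\lambda$ acts on the summand $\gr_F^a\E_i$ of the limit with weight $a$ \cite[Lemma 4.4.3]{HL}. The limit lies in $R$ exactly when $F^a\E_i\in\mathcal A_i$ and $\bigoplus_{b\geq a}V_i^b=H^0(F^a\E_i(m))$ for all $a,i$. Consequently the non-trivial one-parameter subgroups of $K$ which have a limit in $R$ give exactly the admissible filtrations.

If $\mathcal N$ is a linearised line bundle and $x_0=\lim_{t\to0}\lambda(t)x$ exists, write $\wt_{\mathcal N}(x,\lambda)$ for the weight of $\lambda$ on the fibre of $\mathcal N$ at $x_0$. If an invariant section is non-zero at $x$, then this weight is non-negative, and it is positive exactly when the section vanishes at $x_0$.

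We use the relative Hilbert-Mumford criterion in the following form; see \cite{GHH} and \cite[Theorem 1.1]{HHJ}.

\begin{proposition}\label{prop:HM}
Let $X\to Z$ be a projective $K$-equivariant morphism with a relatively ample linearised line bundle $\mathcal N$. Let $Z\to N$ be an affine invariant morphism to a quasi-projective scheme. Let $X^{\mathrm s}$ be the set of $x$ such that $\wt_{\mathcal N}(x,\lambda)>0$ for every non-trivial $\lambda$ for which the limit exists. Then $X^{\mathrm s}$ is open, $K$ acts properly on it, and it has a quasi-projective geometric quotient.
\end{proposition}
\begin{proof}
We recall the argument, which works in every characteristic. Suppose that $N$ is affine. The total space of $\mathcal N^{-1}$ maps properly to the affine cone $\Spec\bigoplus_j\Gamma(X,\mathcal N^j)$. So the condition on $x$ says that a non-zero vector over $x$ has no limit in the cone under any non-trivial $\lambda$. By the affine Hilbert-Mumford criterion, this means that $x$ is properly stable in the sense of \cite{MFK}. The action on the properly stable locus is proper and has a geometric quotient. For general $N$ these quotients glue to an open subscheme of the relative $\mathrm{Proj}$ over $N$ of the finitely generated algebra of invariant sections.
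\end{proof}

\section{The quotient by the graded additive group}

\subsection{Cocycles and coboundaries}

Let $\F_i$ range over the sheaves in $\mathcal A_i$ of multiplicity at most $r_i$. Put $\mathsf K_0(\F_2)=\F_2$, and for $0\leq j\leq3$ define
\[
\mathsf P_j(\F_2)=H^0\big(\mathsf K_j(\F_2)(n_j)\big)\otimes\mathcal L^{-n_j},\qquad \mathsf K_{j+1}(\F_2)=\ker\big(\mathsf P_j(\F_2)\to\mathsf K_j(\F_2)\big).
\]
By boundedness we can choose the $n_j$ successively so that all $\mathsf K_j(\F_2)(n_j)$ and all $\F_1(n_j)$ are globally generated and have no higher cohomology. By induction and the snake lemma, $\mathsf P_j$ and $\mathsf K_j$ preserve short exact sequences of the sheaves under consideration. Thus
\[
C^j(\F_2,\F_1):=\Hom(\mathsf P_j(\F_2),\F_1)=H^0\big(\mathsf K_j(\F_2)(n_j)\big)^*\otimes H^0(\F_1(n_j))
\]
is exact in each variable. These spaces form a complex, with differential $d$, which computes $\Ext^j(\F_2,\F_1)$ for $j\leq2$.

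The construction applies to flat families and commutes with base change. It gives a $G$-equivariant complex $C^\bullet$ of vector bundles on $R$. For $T\to R$ with $T$ affine, its pullback $C_T^\bullet$ computes $\Ext^j_{B_T}(\E_2,\E_1)$ for $j\leq2$. A cocycle $\varepsilon\in C^1_T$ is a map $\mathsf K_1(\E_2)\to\E_1$. The corresponding extension $\E_\varepsilon$ is the pushout of $\mathsf K_1(\E_2)\subseteq\mathsf P_0(\E_2)$ along $\varepsilon$. The graded additive group to be divided out is $C^0\rtimes\mathbb G_m$, which acts by $\varepsilon\mapsto c\varepsilon+du$. Put
\[
s:=\rk C^0+1-\delta .
\]

\begin{lemma}\label{lem:rank}
The family $\E_\varepsilon$ has type $(\tau,\delta)$ if and only if $dC^0_T+\OO_T\varepsilon$ is a subbundle of $C^1_T$ of rank $s$.
\end{lemma}
\begin{proof}
By the universal property of the pushout, $\mathcal H(\E_\varepsilon)$ is the kernel of
\[
\beta:C^0_T\oplus\OO_T\to C^1_T,\qquad(u,c)\mapsto du-c\varepsilon,
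\]
and the same holds after any base change. Hence $\mathcal H(\E_\varepsilon|_{B_{T'}})=(\mathcal Q|_{T'})^\vee$, where $\mathcal Q=\operatorname{coker}\beta^\vee$. The image of $\beta$ is a subbundle of rank $s$ exactly when $\mathcal Q$ is locally free of rank $\delta$. In that case the family has type $(\tau,\delta)$.

The converse is a criterion from \cite{Qiao}, for which we include a proof. If the family has type $(\tau,\delta)$, then the fibres of $\mathcal Q$ have dimension $\delta$. On a local Artinian subscheme $\Spec A\subseteq T$, write the restriction of $\mathcal Q$ as $A^\delta/J$. Its dual is a free submodule of $A^\delta$ of rank $\delta$. Comparing lengths shows that it is all of $A^\delta$, so $J=0$. By Krull's intersection theorem $\mathcal Q$ is locally free.
\end{proof}

\subsection{The Grassmannian}

Let $\mathrm{Gr}(s,C^1)\to R$ be the Grassmann bundle of subbundles $\mathcal W$ of rank $s$. Let $X$ be its closed subscheme on which
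\[
dC^0\subseteq\mathcal W\quad\text{and}\quad d\mathcal W=0 .
\]
The fibres of $X\to R$ are Grassmannians of subspaces of $\Ext^1(\E_2,\E_1)$. The line bundle
\[
\OO(1):=(\det\mathcal W)^{-1}\otimes\det C^0
\]
is $G$-linearised and ample relative to $R$. Let $Y\subseteq X$ be the open subscheme where the fibres of $\mathcal W/dC^0$ have dimension at most one. The centre of $G$ acts on $C^1$ by scalars, so $\bar G$ acts on $X$ and $Y$.

\begin{proposition}\label{prop:quot}
Sending $\E_\varepsilon$ to $dC^0+\OO\varepsilon$ identifies $\mathbf F_{\tau,\delta}^\sharp$ with the \'etale quotient sheaf $Y/\bar G$.
\end{proposition}
\begin{proof}
Let $\mathbf Y(T)$ be the set of isomorphism classes of families of type $(\tau,\delta)$ together with trivialisations of the direct images of $\E_1(m)$ and $\E_2(m)$. Such trivialisations exist Zariski locally, and any two differ by an element of $G(T)$. Hence $\mathbf F^\sharp_{\tau,\delta}=(\mathbf Y/G)^\sharp$.

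For affine $T$, an element of $\mathbf Y(T)$ is a morphism $T\to R$ together with a class $[\varepsilon]\in H^1(C^\bullet_T)$ satisfying the condition of Lemma \ref{lem:rank}. The subbundle $dC^0_T+\OO_T\varepsilon$ depends only on the class. We obtain a $G$-equivariant map $\mathbf Y\to Y$.

Given $T\to Y$, the module $\mathcal W/dC^0_T$ is locally cyclic by Nakayama's lemma. A local lift $\varepsilon\in\mathcal W$ of a generator is a cocycle, so $\mathbf Y\to Y$ is locally surjective. Two generators of a cyclic module over a local ring differ by a unit. So two elements of $\mathbf Y(T)$ with the same image differ locally by the action of the centre of $G$. It follows that $\mathbf Y$ and $Y$ have the same quotient sheaf by $G$. Finally, $G\to\bar G$ is surjective as a map of \'etale sheaves.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $y\in Y$ correspond to $\E$. The stabiliser group scheme of $y$ in $\bar G$ is smooth and connected. It is trivial if and only if $\E$ is Schur.
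\end{lemma}
\begin{proof}
Let $e\in\Ext^1(\E_2,\E_1)$ be the class of $\E$. The algebra
\[
\Lambda=\{(g_1,g_2)\in\End(\E_1)\times\End(\E_2):g_1e=eg_2\}
\]
is the image of $\End(\E)$. For a $\Bbbk$-algebra $A$, the $A$-points of the stabiliser in $G$ are the pairs of units $g_i\in\End(\E_i)\otimes A$ with $g_1eg_2^{-1}\in A^\times e$. So the stabiliser in $\bar G$ is the unit group of $\Lambda$ modulo that of $\Lambda\cap(\Bbbk\times\Bbbk)$. The unit group of a finite-dimensional algebra is open in a vector space, and both claims follow.
\end{proof}

The Schur sheaves therefore form the open subscheme $Y^\circ\subseteq Y$ of points with finite stabiliser, and all stabilisers there are trivial. Thus $\mathbf S_{\tau,\delta}^\sharp$ is an algebraic space $S_{\tau,\delta}=Y^\circ/\bar G$ over $M$, and $Y^\circ\to S_{\tau,\delta}$ is a $\bar G$-torsor.

\subsection{Hilbert-Mumford weights}

Since $X\to R$ is proper, $\lambda(t)y$ has a limit in $X$ exactly when its image has a limit in $R$. The limit need not lie in $Y$.

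\begin{proposition}\label{prop:weight}
Let $y=(z,W)\in Y$ correspond to $\E$, and let $\lambda$ induce the admissible filtration $F$. Then $\wt_{\OO(1)}(y,\lambda)=\mu(\E,F)$.
\end{proposition}
\begin{proof}
Write $C^j$ for the fibre at $z$, and filter it by
\[
F^nC^j=\{u:u(\mathsf P_j(F^a\E_2))\subseteq F^{a+n}\E_1\text{ for all }a\}.
\]
The exact functors $H^0(\mathsf K_j(-)(n_j))$ and $H^0(-(n_j))$ commute with the Rees construction. So the pullback of the bundle $C^j$ along $t\mapsto\lambda(t)z$ is the Rees module of this filtration. The limit of $W$ is then $\gr W\subseteq\gr C^1$, and
\begin{equation}\label{eq:wt}
\wt_{\OO(1)}(y,\lambda)=\sum_nn\big(\dim\gr^nC^0-\dim\gr^nW\big).
\end{equation}

For finite-dimensional filtered vector spaces $A$ and $A'$, the quotient $\Hom(A,A')/F^n$ is the space of compatible systems of maps $F^aA\to A'/F^{a+n}A'$. Indeed, after splitting the filtrations we may assume that $A$ and $A'$ are lines of degrees $\alpha$ and $\alpha'$. Both spaces are then $\Hom(A,A')$ if $\alpha'-\alpha<n$, and zero otherwise. Consequently $C^j/F^n$ is the space of compatible systems of maps $\mathsf P_j(F^a\E_2)\to\E_1/F^{a+n}\E_1$.

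Write $\E=\E_\varepsilon$. The sheaf $\E^{(a)}$ is the pushout along the restriction of $\varepsilon$ to $\mathsf K_1(F^a\E_2)$. Hence the systems \eqref{eq:systems} form the kernel of
\[
C^0/F^n\oplus\Bbbk\to C^1/F^n,\qquad(u,c)\mapsto du-c\varepsilon .
\]
The image of this map is $W/(W\cap F^n)$, which therefore has dimension $\dim(C^0/F^n)+1-h_n$. Taking differences gives
\[
\dim\gr^nC^0-\dim\gr^nW=h_{n+1}-h_n,
\]
and \eqref{eq:wt} completes the proof.
\end{proof}

\section{Sheaves of length 2}

\subsection{Representability}

\begin{theorem}\label{thm:main}
Extension-stability is open in families of type $(\tau,\delta)$, and extension-stable sheaves are Schur. The sheaf $(\mathbf M^\es_{\tau,\delta})^\sharp$ is represented by a quasi-projective scheme $M^\es_{\tau,\delta}$, which is a coarse moduli space for $\mathbf M^\es_{\tau,\delta}$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:HM} to $X\to R\to M$ and $\OO(1)$. By Section \ref{sec:git} and Proposition \ref{prop:weight}, the extension-stable sheaves are the points of the invariant open subscheme $Y^\es=Y\cap X^{\mathrm s}$. This subscheme has a quasi-projective geometric quotient $M^\es_{\tau,\delta}$ by $K$, or equivalently by $\bar G$.

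The action on $Y^\es$ is proper, so the stabilisers are finite. By Lemma \ref{lem:stab} they are trivial as group schemes, and the sheaves are Schur. The map $\bar G\times Y^\es\to Y^\es\times Y^\es$ is thus a proper monomorphism, so the action is free. A geometric quotient by a free action is a principal bundle \cite[Proposition 0.9]{MFK}. As $\bar G$ is smooth, this bundle has sections \'etale locally. Hence $M^\es_{\tau,\delta}$ is the quotient sheaf $Y^\es/\bar G$, which is $(\mathbf M^\es_{\tau,\delta})^\sharp$ by Proposition \ref{prop:quot}. Sheafification changes neither the $\Bbbk$-points of a functor nor its maps to schemes, so $M^\es_{\tau,\delta}$ is a coarse moduli space.
\end{proof}

\subsection{Stable subquotients}

For a type $\tau$ of any length, let $\mathbf E_{\tau,\delta}(T)$ be the set of isomorphism classes of families $\E$ such that:
\begin{itemize}
\item $\E$ has a filtration of type $\tau$ whose subquotients are flat families of stable sheaves;
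\item for every closed subscheme $T'\subseteq T$, the endomorphisms of $\E|_{B_{T'}}$ form a locally free sheaf of rank $\delta+1$ on $T'$.
\end{itemize}
The following corollary completes the proof of Theorem A.

\begin{corollary}\label{cor:stable}
If $\tau$ has length 2, then $\mathbf E_{\tau,\delta}^\sharp$ is an open subscheme of $M^\es_{\tau,\delta}$, and $(\mathbf M'_{\tau,\delta})^\sharp$ is a closed subscheme of $\mathbf E_{\tau,\delta}^\sharp$.
\end{corollary}
\begin{proof}
A flat family of stable sheaves has only scalar endomorphisms. So the sheaf of endomorphisms of $\E$ is $\OO_T\oplus\mathcal H(\E)$. The first claim now follows from Lemma \ref{lem:onesided} and the openness of stability.

The families of \cite{Qiao} are the nowhere split ones for which the homomorphisms $\E_2\to\E_1$ form a locally free sheaf of rank $\delta$ on each closed subscheme. By the proof of Lemma \ref{lem:rank}, this says that $dC^0_T$ is a subbundle of rank $s-1$ and $\varepsilon$ is nowhere contained in it. Equivalently, the family has type $(\tau,\delta)$ and the locally cyclic module $\mathcal W/dC^0_T$ is invertible. This is the vanishing of its zeroth Fitting ideal, which is a closed condition.
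\end{proof}

\begin{example}\label{ex:blowup}
Let $B$ be a smooth curve of genus $g\geq3$. Let $\E_1$ and $\E_2$ be line bundles of degrees $1$ and $0$, and let $\delta=1$. The locus where $\Hom(\E_2,\E_1)\neq0$ is the preimage of the Abel-Jacobi curve $B\subseteq\Pic^1(B)$ under $(\E_1,\E_2)\mapsto\E_1\otimes\E_2^{-1}$. Near this locus, $C^0\to\ker(d|_{C^1})$ is the direct sum of an isomorphism and a map $\OO\to\OO^{g-1}$ whose entries form a regular sequence defining the locus. So $X=Y$ is the blow-up of $R$ along it, and
\[
M^\es_{\tau,1}\cong\Pic^0(B)\times\mathrm{Bl}_B\Pic^1(B).
\]
This variety is smooth and projective. Its exceptional divisor is $M_{\tau,1}$, and the complement parametrises split bundles.
\end{example}

\begin{remark}\label{rem:delta}
The invariant $\delta$ cannot be omitted. Suppose that a locally closed class of sheaves has a coarse moduli scheme. The corresponding invariant subscheme of a Quot scheme maps to it, with the orbits as fibres. The dimension of orbits is lower semicontinuous and that of fibres is upper semicontinuous. Hence $\dim\End(\E)$ is locally constant.
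\end{remark}

\section{Maximality of the moduli spaces}

We use twice that the complement of a non-empty affine open subset of a smooth irreducible separated scheme is the support of a divisor.

\subsection{Simple bundles on curves}

In this subsection $B$ is a smooth connected curve of genus $g\geq2$ and $\delta=0$. Then $R$ is smooth and irreducible. Since $\Ext^2$ vanishes, the cocycles form a subbundle $Z^1\subseteq C^1$; let $\mathbb V$ be its total space. On $Y$, the map $C^0\to\mathcal W$ is the inclusion of a subbundle with quotient $\OO(-1)$.

\begin{lemma}\label{lem:zero}
Let $\mathcal K$ be a $G$-linearised line bundle on $R$. There are $c_1,c_2\in\mathbb Q$ such that, at any point of $R$, the group $\mathbb G_m$ scaling a direct summand $\F$ of $\E_i$ acts on $\mathcal K$ with weight $c_i\rk\F$. In particular, one-parameter subgroups of $K$ act on $\mathcal K$ with weight zero at all their fixed points.
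\end{lemma}
\begin{proof}
The weight is locally constant in families. Semistable bundles of given rank and degree exist and are parametrised by an irreducible variety. So the weight depends only on $i$ and $\rk\F$. Evaluate it at a point where $\E_i$ is a direct sum of bundles of the least rank occurring in $\mathcal A_i$. By additivity it is proportional to $\rk\F$. The last claim follows from \eqref{eq:normal}.
\end{proof}

\begin{lemma}\label{lem:f}
Let $Y_0\subseteq Y^\circ$ be the preimage of a non-empty affine open subscheme of $S_{\tau,0}$. There are a $G$-linearised line bundle $\mathcal K$ on $R$ and an invariant section $f(z,\varepsilon)$ of its pullback to $\mathbb V$ such that:
\begin{itemize}
\item[(1)] $f$ is homogeneous of some degree $n>0$ in $\varepsilon$, and $f(z,\varepsilon+du)=f(z,\varepsilon)$ for all $u\in C^0$;
\item[(2)] the induced section $\bar f$ of $\OO(n)\otimes\mathcal K$ on $Y$ has non-vanishing locus $Y_0$.
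\end{itemize}
\end{lemma}
\begin{proof}
The scheme $Y_0$ is affine. The open subset of $\mathbb V$ where $\delta(\E_\varepsilon)=0$ is the complement of the hyperplane bundle $dC^0$ in the total space of $\mathcal W|_Y$, so it is affine over $Y$. The preimage $\mathbb V_0$ of $Y_0$ is therefore affine, and its complement is a reduced $G$-invariant divisor $D\subseteq\mathbb V$. Line bundles and invertible functions on a vector bundle over a smooth variety are pulled back from the base. So $\OO(D)$, with its linearisation, is the pullback of some $\mathcal K$. Let $f$ be its canonical section.

Let $(z,\varepsilon)\in\mathbb V_0$. The polynomial $c\mapsto f(z,c\varepsilon)$ vanishes exactly at $0$, so it is a monomial of positive degree. The polynomial $c\mapsto f(z,\varepsilon+c\,du)$ has no zero, so it is constant. As $\mathbb V$ is integral, (1) follows, and (2) holds by construction.
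\end{proof}

\begin{lemma}\label{lem:order}
Suppose that $\rk\E_1=1$ and that $f$ satisfies (1) of Lemma \ref{lem:f}. Let $z_0\in R$ correspond to a pair $(\G_1,\G_2)$ with $\Hom(\G_2,\G_1)\ne0$. Then, in local trivialisations, all coefficients of $f$ lie in $\mathfrak m_{z_0}^n$.
\end{lemma}
\begin{proof}
Let $k$ be the least order of a coefficient, and let $f_k(\xi,\varepsilon)$ be the leading form on $T_{z_0}R\times Z^1_{z_0}$. It is invariant under adding coboundaries, so it is a function on $T_{z_0}R\times\Ext^1(\G_2,\G_1)$.

Extend a non-zero $\varphi\in\Hom(\G_2,\G_1)$ to a local section $u$ of $C^0$. Then $du$ vanishes at $z_0$, and its derivative induces a linear map $p:T_{z_0}R\to\Ext^1(\G_2,\G_1)$. The class $p(\xi)$ is the obstruction to deforming $\varphi$. Up to sign it is $\xi_1\varphi-\varphi\xi_2$, where $\xi_i\in\Ext^1(\G_i,\G_i)$ are the Kodaira-Spencer classes of $\xi$, and all pairs $(\xi_1,\xi_2)$ occur. As $\G_1$ is a line bundle, $\varphi$ is generically surjective. So $H^1(\G_2^\vee\otimes\G_2)\to H^1(\G_2^\vee\otimes\G_1)$ is surjective, and hence so is $p$.

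For an arc $z(t)$ through $z_0$ with tangent $\xi$, and for $c\in\Bbbk$, we have
\[
f\big(z(t),\varepsilon+c\,t^{-1}(du)(z(t))\big)=f(z(t),\varepsilon).
\]
The coefficient of $t^k$ gives $f_k(\xi,e+c\,p(\xi))=f_k(\xi,e)$. Choose $\xi,\xi'$ with $f_k(\xi,p(\xi'))\neq0$. The polynomial
\[
f_k\big(a\xi+a'\xi',\;b\,p(\xi)+b'p(\xi')\big)
\]
is non-zero and homogeneous of degree $k$ in $(a,a')$ and of degree $n$ in $(b,b')$. It is invariant under translating $(b,b')$ by multiples of $(a,a')$. It is therefore divisible by $(ab'-a'b)^n$, and $k\geq n$.
\end{proof}

\begin{theorem}\label{thm:curve}
The largest open subscheme of $S_{\tau,0}$ is quasi-projective. Let $\E$ be a simple bundle of type $\tau$ with $\rk\E_1=1$ or $\Hom(\gr\E_2,\gr\E_1)=0$. Then $\E$ is scheme-like if and only if it is extension-stable.
\end{theorem}
\begin{proof}
Extension-stable bundles are scheme-like by Theorem \ref{thm:main}. Let $\E=\E_\varepsilon$ be any scheme-like point, and let $y\in Y^\circ$ be a corresponding point over $z\in R$. Take $Y_0\ni y$, $\mathcal K$ and $f$ as in Lemma \ref{lem:f}.

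\emph{Quasi-projectivity.} Consider the closed orbit in the fibre of $R\to M$ through $z$. By Lemma \ref{lem:zero}, its stabiliser acts on some power of $\mathcal K$ through a character of $G$. So that power has a nowhere vanishing $K$-invariant section on the orbit. By geometric reductivity, a power of this section extends to an invariant section $\sigma$ of $\mathcal K^b$ over the preimage of an affine open $N\subseteq M$. The zero locus of $\sigma$ has closed image in $N$, which misses the image of $z$. After shrinking $N$, we may assume that $\sigma$ vanishes nowhere.

Now $\bar f^b/\sigma$ is a $K$-invariant section of $\OO(nb)$ over $N$, with non-vanishing locus $Y_0\times_MN$. A power of $\OO(1)$, with its $K$-linearisation, descends to a line bundle $\mathcal P$ on $S_{\tau,0}$. We have shown that, locally over $M$, every scheme-like point lies in an affine non-vanishing locus of a section of a positive power of $\mathcal P$. Hence $\mathcal P$ is ample relative to $M$ on the largest open subscheme, which is therefore quasi-projective.

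\emph{The case $\Hom(\gr\E_2,\gr\E_1)=0$.} Let $\lambda$ induce an admissible filtration $F$. The map $C^0\to C^1$ is injective at the limit $y_0$ of $y$, so $y_0\in Y$. As $y_0$ is fixed by $\lambda$, it is not in $Y_0$, and $\bar f(y_0)=0$. Thus $\OO(n)\otimes\mathcal K$ has positive weight at $y_0$. By Lemma \ref{lem:zero} and Proposition \ref{prop:weight}, $\mu(\E,F)>0$.

\emph{The case $\rk\E_1=1$.} For $\delta=0$, inequality \eqref{eq:slope} says that $\delta(\E')=0$. Let $\F'=\E'/\E_1$ and $\F''=\E/\E'$ have ranks $\rho'$ and $\rho''$. Choose $\lambda$ inducing the filtration which puts $\F'$ in degree $\rho''$ and $\F''$ in degree $-\rho'$. The limit $z_0$ of $z$ is the pair $(\E_1,\F'\oplus\F'')$. By Lemma \ref{lem:zero} and the invariance of $f$,
\begin{equation}\label{eq:nonzero}
\lim_{t\to0}f\big(\lambda(t)(z,\varepsilon)\big)\neq0 .
\end{equation}
The filtration of $C^1$ has $C^1(\F'',\E_1)$ in degree $\rho'$ and $C^1(\F',\E_1)$ in degree $-\rho''$.

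If $\E'$ splits, we can choose $\varepsilon\in C^1(\F'',\E_1)$. Then $\lambda(t)(z,\varepsilon)$ tends to $(z_0,0)$, contradicting \eqref{eq:nonzero}.

Suppose that $\Hom(\F',\E_1)\neq0$. The two weights of $\lambda$ on $V_2$ differ by $\rho'+\rho''$, and scalars act trivially on $R$. So the path $\lambda(t)z$ factors through $t\mapsto t^{\rho'+\rho''}$. By Lemma \ref{lem:order}, the coefficients of $f$ vanish along it to order at least $n(\rho'+\rho'')$. The vector $\lambda(t)\varepsilon$ has a pole of order at most $\rho''$. So $f(\lambda(t)(z,\varepsilon))$ vanishes to order at least $n\rho'>0$, again contradicting \eqref{eq:nonzero}. By \eqref{eq:delta} we conclude that $\delta(\E')=0$.
\end{proof}

This proves Theorem B(1). Passing to dual bundles determines the scheme-like locus when $\rk\E_2=1$, so it is known for all simple bundles of length 2 and rank 3. We can also say exactly when no stability condition is needed.

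\begin{corollary}
Let $\operatorname{char}\Bbbk=0$, and suppose that the slopes of $\E_1$ and $\E_2$ differ by less than $g-1$. Then $S_{\tau,0}$ is a scheme if and only if rank and degree are coprime for both subquotients.
\end{corollary}
\begin{proof}
In the coprime case the subquotients are stable and Corollary \ref{cor:stable} applies. Otherwise we may assume, by duality, that coprimality fails for $\E_2$. Choose general stable bundles $\E_1$ and $\F'\not\cong\F''$, with $\F',\F''\in\mathcal A_2$ and with $\F'\oplus\F''$ of Hilbert polynomial $P_2$. By a theorem of Hirschowitz, a tensor product of two general bundles has $h^0=0$ or $h^1=0$; see \cite{RT}. So $\Hom(\F'\oplus\F'',\E_1)=0$.

Let $\E_2$ be a non-split extension of $\F''$ by $\F'$; it is simple. Let $\E$ be the pullback to $\E_2$ of a non-split extension of $\F''$ by $\E_1$. It is non-split because $\Hom(\F',\E_1)=0$, and hence simple. It splits over $\F'$, so it violates \eqref{eq:slope}. By Theorem \ref{thm:curve} it is not scheme-like.
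\end{proof}

\subsection{Local maximality on an arbitrary projective scheme}

Now let $B$ and $\delta$ be arbitrary. Call a Schur sheaf \emph{locally scheme-like} if it is the image of a scheme-like point of $S_{\tau,\delta}\times_MN$ for some \'etale morphism $N\to M$. A subscript $N$ denotes base change along $N\to M$.

\begin{definition}\label{def:regular}
Put $\G_i=\gr\E_i$. A non-split sheaf $\E$ with $\dim\Ext^1(\E_2,\E_1)\geq2$ is \emph{regular} if $\Ext^2(\G_j,\G_i)=0$ for $i\leq j$ and the Petri map
\begin{align*}
\Ext^1(\G_1,\G_1)\oplus\Ext^1(\G_2,\G_2)&\to\Hom\big(\Hom(\G_2,\G_1),\Ext^1(\G_2,\G_1)\big),\\
(\xi_1,\xi_2)&\mapsto(\varphi\mapsto\xi_1\varphi-\varphi\xi_2),
\end{align*}
is surjective.
\end{definition}

Let $y\in Y_N$ correspond to $\E$ and lie over $z\in R_N$. Let $z_*$ be a point of the closed orbit in the fibre of $R_N\to N$ through $z$. Its stabiliser $\Gamma=\Aut(\G_1)\times\Aut(\G_2)$ is a product of general linear groups, one for each isomorphism class $\F$ of Jordan-H\"older factors. Its characters are $\chi_\theta=\prod_\F\det_\F^{\theta(\F)}$, for integral twists $\theta$. Let $\Phi$ be the fibre of $X_N$ over $z_*$, which is a Grassmannian.

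\begin{lemma}\label{lem:char}
Let $\mathcal N$ be a $G$-linearised line bundle on a closed invariant subscheme of $X_N$ containing $y$ and $\Phi$. Suppose that $\mathcal N|_\Phi\cong\OO(n)|_\Phi\otimes\chi_\theta$ equivariantly. If $\lambda$ induces the admissible filtration $F$, then $\wt_{\mathcal N}(y,\lambda)=n\mu(\E,F)+\theta(F)$.
\end{lemma}
\begin{proof}
Let $y_0$ be the limit of $y$. Split Jordan-H\"older filtrations of the sheaves $\gr^a_F\E_i$ inside the spaces $V_i^a$. This gives a one-parameter subgroup $\lambda'$ of $G$, commuting with $\lambda$, such that $y_1=\lim\lambda'(t)y_0$ lies over $Gz_*$. The curve joining $y_0$ to $y_1$ is fixed by $\lambda$, so weights at the two points agree. At $y_1$, the weight of $\lambda$ on $\mathcal N\otimes\OO(-n)$ is $\theta(F)$. Now apply Proposition \ref{prop:weight}.
\end{proof}

\begin{theorem}\label{thm:local}
Let $\E$ be a Schur sheaf.
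\begin{itemize}
\item[(1)] If $\operatorname{char}\Bbbk=0$ and $\E$ is $\theta$-stable for some $\theta$, then $\E$ is locally scheme-like.
\item[(2)] Suppose that $\E$ is regular or has polystable subquotients. If $\E$ is locally scheme-like, then it is $\theta$-stable for some $\theta$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) By Luna's slice theorem \cite[Theorem 4.2.12]{HL}, there is an affine \'etale neighbourhood $N\to M$ with $R_N\cong G\times^\Gamma\Sigma$ for a $\Gamma$-scheme $\Sigma$. Choose $n>0$ with $n\theta$ integral on the Jordan-H\"older factors. The character $\chi_{n\theta}$ defines a linearised line bundle $\Theta$ on $R_N$. By Lemma \ref{lem:char}, $y$ is stable for $\OO(n)\otimes\Theta$ on $X_N$. The proof of Theorem \ref{thm:main}, applied over $N$, gives a quasi-projective open neighbourhood of its image in $S_{\tau,\delta}\times_MN$.

(2) Choose $N$ and $y$ so that $y$ has an invariant affine open neighbourhood $Y_0\subseteq Y_N^\circ$. We first find a smooth connected closed invariant subscheme $X'\subseteq X_N$ which contains $y$ and is a union of fibres over $R_N$.

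If the subquotients are polystable, the orbit $Gz$ is closed, and we let $X'$ be its preimage. If the fibre through $y$ is a point, then $\Aut(\E_1)\times\Aut(\E_2)$ fixes $y$. By Lemma \ref{lem:stab} the subquotients are then stable, and Lemma \ref{lem:onesided} finishes the proof. So we may assume that this fibre is a projective space of positive dimension, as it is in the regular case.

If $\E$ is regular, the vanishing of the groups $\Ext^2$ shows that, near $z_*$, the scheme $R_N$ is smooth and the cocycles form a subbundle $Z^1$. There $X_N$ is the zero scheme in $\mathrm{Gr}(s,Z^1)$ of the map $C^0\to Z^1/\mathcal W$. Consider the derivative of this section at $W\in\Phi$. The tangent directions along the Grassmannian give all maps $C^0\to Z^1/W$ which vanish on $\ker d=\Hom(\G_2,\G_1)$. Modulo these, the derivative along $R_N$ is, up to sign, the Petri map followed by the surjection $\Ext^1(\G_2,\G_1)\to Z^1/W$. So the derivative is surjective, and $X_N$ is smooth along $\Phi$. The singular locus of $X_N$ is closed and invariant, so its image in $N$ is closed and misses the image of $y$. Remove that image from $N$, shrink $N$ to an affine neighbourhood, and let $X'$ be the connected component of $X_N$ containing $y$.

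In both cases $D=X'\setminus Y_0$ is a reduced invariant divisor. Put $\mathcal N=\OO(D)$. If $\lambda$ induces an admissible filtration, the limit of $y$ is fixed by $\lambda$ and so lies in $D$. Hence
\begin{equation}\label{eq:positive}
\wt_{\mathcal N}(y,\lambda)>0 .
\end{equation}
A line through $y$ in its fibre over $R_N$ lies neither in $D$ nor in the affine scheme $Y_0$. So $\mathcal N$ has degree $n>0$ on it. Under a one-parameter subgroup taking $z$ to the closed orbit, this line degenerates to a line in a translate of $\Phi$. The Picard group of a Grassmannian is generated by $\OO(1)$, so $\mathcal N|_\Phi\cong\OO(n)|_\Phi\otimes\chi_\theta$ for some $\theta$. By \eqref{eq:positive} and Lemma \ref{lem:char}, $\E$ is $(\theta/n)$-stable.
\end{proof}

This proves Theorem B(2).

\subsection{Failure in greater length}

Let $B$ be a smooth connected curve of genus $g\geq4$, and choose a point $p$ with $h^0(\OO(2p))=1$. Cover $B$ by two affine open sets $U,U'$ with $p\notin U\cap U'$. Let $H\subseteq\OO(U\cap U')$ be a finite-dimensional subspace surjecting onto $H^1(\OO)$. It also surjects onto $H^1(\OO(2p))$, which has dimension $g-2\geq2$. Let $\Omega\subseteq H^3$ be the non-empty open set of triples $(x,y,z)$ such that $x$ and $y$ are linearly independent in $H^1(\OO(2p))$. Let $\E(x,y,z)$ be obtained by gluing the restrictions of $\OO(p)\oplus\OO\oplus\OO(-p)$ to $U$ and $U'$ by the matrix
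\[
\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix}.
\]
Its Harder-Narasimhan type $\tau$ has length 3.

\begin{lemma}\label{lem:three}
For $(x,y,z)\in\Omega$ we have $\dim\End(\E(x,y,z))=2$ and $\E(x,y,z)\not\cong\E(y,x,z)$.
\end{lemma}
\begin{proof}
An endomorphism is upper triangular. Its diagonal entries are equal scalars, since $x$ and $y$ are non-zero in $H^1(\OO(p))$. Subtract this scalar. The entries $(1,2)$ and $(2,3)$ are then global sections $u,v\in H^0(\OO(p))=\Bbbk$. The gluing condition in the entry $(1,3)$ says that $uy-vx$ vanishes in $H^1(\OO(2p))$, so $u=v=0$. What remains is an arbitrary element of $H^0(\OO(2p))=\Bbbk$.

An isomorphism $\E(x,y,z)\cong\E(y,x,z)$ would identify the rank two steps of the filtrations. Then $x$ and $y$ would be proportional in $H^1(\OO(p))$, hence in $H^1(\OO(2p))$, which is excluded.
\end{proof}

Over a reduced base, the second condition defining $\mathbf E_{\tau,\delta}$ says only that $\dim\End$ is constantly $\delta+1$. So these bundles give an element of $\mathbf E_{\tau,1}(\Omega)$.

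\begin{theorem}\label{thm:three}
No open subfunctor of $\mathbf E_{\tau,1}$ containing one of the bundles $\E(x,y,z)$, with $(x,y,z)\in\Omega$, has a map to a scheme which is injective on $\Bbbk$-points.
\end{theorem}
\begin{proof}
Suppose that there is such a map. After shrinking the subfunctor, we may assume that the target is affine. The triples whose bundles lie in the subfunctor form a non-empty open subset of the irreducible variety $\Omega$. So we can choose $(x,y,z)$ such that $\E(x,y,z)$ and $\E(y,x,z)$ both lie in the subfunctor.

Over $\Bbbk[[t]]$ put $a=1+t(y-x)$ and
\[
\gamma=\begin{pmatrix}1&x&z\\0&a&y\\0&0&1\end{pmatrix},\qquad
\gamma'=\begin{pmatrix}1&y&z\\0&a&x\\0&0&1\end{pmatrix},\qquad
h=\begin{pmatrix}t&1&0\\0&t&1\\0&0&t\end{pmatrix}.
\]
The matrix $h$ is a global endomorphism of $\OO(p)\oplus\OO\oplus\OO(-p)$, and
\[
h\gamma=\begin{pmatrix}t&1+ty&y+tz\\0&ta&1+ty\\0&0&t\end{pmatrix}=\gamma'h .
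\]
The matrices $\gamma$ and $\gamma'$ are invertible modulo every power of $t$. By Grothendieck's existence theorem they define filtered bundles $\E$ and $\E'$ on $B\times\Spec\Bbbk[[t]]$, with special fibres $\E(x,y,z)$ and $\E(y,x,z)$. The matrix $h$ defines a filtered map $\E\to\E'$ which is multiplication by $t$ on the subquotients.

These data descend to $T=\Spec A$ for a finitely generated subalgebra $A\subseteq\Bbbk[[t]]$ containing $t$. Let $o\in T$ be the image of the closed point. Every fibre of either family has the identity and a non-zero nilpotent endomorphism, induced by $\OO(-p)\to\OO(p)$. By Lemma \ref{lem:three} and semicontinuity, $\dim\End=2$ near $o$. After shrinking the integral scheme $T$ around $o$, both families therefore belong to the subfunctor. They are isomorphic where $t\neq0$. The two maps from $T$ to the affine target thus agree on a dense open set, hence at $o$. This contradicts Lemma \ref{lem:three}.
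\end{proof}

\begin{proof}[Proof of Theorem C]
Theorem \ref{thm:three} is the case $\ell=3$. For $\ell>3$, add to all the bundles above a fixed direct sum of $\ell-3$ line bundles of distinct and sufficiently negative degrees. By Riemann-Roch this increases $\dim\End$ by a constant. The original bundle is recovered as the third step of the Harder-Narasimhan filtration, so the same proof applies.
\end{proof}

\end{document}
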